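# Counting and Finding Subset Sums Fast in Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ positive integers and a target $t$, we count the subsets summing to $t$ exactly and deterministically in $\tilde O(nt)$ time and $\tilde O(n^2)$ space. Polynomial space therefore suffices to match the running time of Bellman's dynamic program without randomness. The best previous deterministic polynomial-space bound was $\tilde O(n^2t)$, even for the decision problem. With randomness, we find a solution in $\tilde O(n+t)$ time and $\tilde O(n^2)$ space. We also decide the problem in $\tilde O(n+t)$ time and $\tilde O(\min\{n^2,\sqrt{nt}\})$ space, and give a new time–space trade-off. The starting point is Jin and Wu's idea of writing the generating function as the exponential of its logarithm.

## 1. Introduction

The input consists of integers $a_1,\dots,a_n\in[1,t]$, where $n,t\ge2$. The number of subsets with sum $t$ is

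$$N=[x^t]A(x),\qquad A(x)=\prod_{i=1}^n(1+x^{a_i}).$$

Subset Sum asks whether $N>0$. We use a word RAM with $O(\log nt)$-bit words and read-only input. Space means working memory, and $\tilde O$ hides factors polylogarithmic in $nt$. Randomized algorithms have constant one-sided error.

The standard pseudopolynomial algorithms store tables of size $t$, which can be exponential in the input length. Lokshtanov and Nederlof [10] showed that polynomial space suffices. The question since then has been how much time this costs.

### Previous results

| Source | Time | Space | Type |
|---|---|---|---|
| Bellman [2] | $O(nt)$ | $O(t)$ | deterministic |
| Bringmann [3], Jin–Wu [8] | $\tilde O(n+t)$ | $\tilde O(t)$ | randomized |
| Chan [5] | $\tilde O(n+t)$ | $\tilde O(n+t)$ | deterministic |
| Lokshtanov–Nederlof [10] | $\tilde O(n^3t)$ | $\tilde O(n^2)$ | deterministic |
| Kane [11], as refined in [7] | $\tilde O(n^3t)$ | $\tilde O(1)$ | deterministic |
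| Bringmann [3] | $\tilde O(nt)$ | $\tilde O(n)$ | randomized, under ERH |
| Jin–Vyas–Williams [7] | $\tilde O(n^2t)$ | $\tilde O(1)$ | deterministic |
| [7] | $\tilde O(nt)$ | $\tilde O(1)$ | randomized |
| [7], for $1\le\kappa\le\min\{n,t\}$ | $\tilde O((n+t)\kappa)$ | $\tilde O(t/\kappa)$ | randomized |
| Preprint [12] | $\tilde O(n+t)$ | $\tilde O(n^2)$ | randomized |
| [12] | $\tilde O(n^2t)$ | $\tilde O(n)$ | deterministic |

Under SETH, time $t^{1-\varepsilon}2^{o(n)}$ is impossible with any amount of space [1].

Jin, Vyas and Williams [7, §9] asked for $\tilde O(n+t)$ time and $\mathrm{poly}(n,\log t)$ space. The preprint [12] states such a result for the randomized decision problem. I have not verified its proof and do not use it. I treat its bounds as known and claim as new only what goes beyond them.

### New results

**Theorem 1.** $N$ can be computed exactly and deterministically in $\tilde O(nt)$ time and $\tilde O(n^2)$ space.

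This closes the factor-$n$ gap between deterministic polynomial-space algorithms and Bellman's algorithm, and it does so for counting.

**Theorem 2.** A subset with sum $t$, if one exists, can be found in randomized $\tilde O(n+t)$ time and $\tilde O(n^2)$ space.

This answers the question of [7] for the search problem. The reduction from search to decision given in [7] loses a factor $n$.

**Theorem 3.** Subset Sum can be decided in randomized $\tilde O(n+t)$ time and $\tilde O(\min\{n^2,\sqrt{nt}\})$ space.

The previous space bound at near-linear time, including [12], was $\tilde O(\min\{n^2,t\})$. Theorem 3 is polynomially smaller for $t^{1/3+\varepsilon}\le n\le t^{1-\varepsilon}$. Its space is truly sublinear in $t$ whenever $n$ is.

**Theorem 4.** Let $1\le S\le\min\{n^2,t\}$. Given a prime $p$ with $t<p\le(nt)^{O(1)}$ and an element $\gamma\in\mathbb F_p^*$ of order at least $t$, one can compute $N\bmod p$ deterministically in $\tilde O(nt/\sqrt S)$ time and $\tilde O(S)$ space. Moreover, Subset Sum can be decided in $\tilde O(S)$ space, in randomized time $\tilde O(nt/\sqrt S)$ or deterministic time $\tilde O(n^2t/\sqrt S)$.

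Bringmann [3] asked for $\tilde O(n+t)$ time with space nearly linear in $n\log t$. I do not resolve that problem. For $t\ge n^2$, Theorem 4 lowers the time achievable in $\tilde O(n)$ space from $\tilde O(nt)$ to $\tilde O(\sqrt n\,t)$.

### Approach

As in [10, 11], we obtain one coefficient as a running sum of evaluations. As in [7], we evaluate in batches by reducing modulo $x^k-y$. The obstacle is that multiplying $n$ binomials takes $n$ ring operations per batch.

Following Jin and Wu [8], we write $A=\exp(\log A)$. For items of similar size, the relevant part of $\log A$ has only $O(n^2)$ terms, however large $t$ is. The composition algorithm of Kinoshita and Li [9] applies a truncated exponential to it using $O(\log n)$ multiplications.

The result has unwanted high-degree terms, and one cannot truncate modulo $x^k-y$. We therefore attach to each term a floating-point approximation of its exponent. This is related to the approximate counters of [7]. The relative error grows with the depth of the computation, which is now logarithmic. All coefficients remain exact.

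## 2. Tagged polynomials

Fix an odd prime $p\le(nt)^{O(1)}$, put $\mathbb F=\mathbb F_p$, and fix $k=2^r$ with $2\le k\le p$. Let $D=\lceil c_0\log nt\rceil$ for a sufficiently large constant $c_0$. Let $h$ be the least integer such that

$$\eta:=2^{2-h}\le\frac1{2kD}.$$

Thus $2^h=\tilde O(k)$.

### Tags

The *level* of an integer $s\ge1$ is $\lfloor\log_2s\rfloor$, and $0$ has level $0$. Put $\delta_\ell=2^{\max(0,\ell-h)}$. A *tag* is a nonnegative integer that is divisible by $\delta_\ell$, where $\ell$ is its level. Each level contains at most $2^h$ tags, and every power of two is a tag.

For $s$ of level $\ell$, let $\langle s\rangle$ be $s$ rounded down to a multiple of $\delta_\ell$. This is a tag, and $(1-\eta)s\le\langle s\rangle\le s$.

For tags $\tau,\tau'$ whose larger level is $\ell$, put $\delta=\delta_{\ell+1}$ and define

$$\tau\oplus\tau'=\delta\big(\lfloor\tau/\delta\rfloor+\lfloor\tau'/\delta\rfloor\big).$$

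This is a multiple of $\delta_{\ell+1}$ below $2^{\ell+2}$, so it is a tag. If $\delta=1$, there is no rounding. Otherwise the loss is less than $2\delta=\eta2^\ell\le\eta(\tau+\tau')$. Hence

$$(1-\eta)(\tau+\tau')\le\tau\oplus\tau'\le\tau+\tau'.\tag{1}$$

### Values, drift and images

A *tagged polynomial* is a finite family $f=(f_\tau)$ of polynomials in $\mathbb F[x,u]$, indexed by tags. We call the $f_\tau$ its *parts*.

- Its *value* is $\operatorname{val}f=\sum_\tau f_\tau$.
- It has *drift* $d$ if every monomial $x^su^j$ of every part $f_\tau$ satisfies $(1-d\eta)s\le\tau\le s$.
- Its *image at* $y\in\mathbb F^*$ is the family $\big(f_\tau\bmod(x^k-y)\big)_\tau$.

The same monomial may occur in several parts, and these occurrences may cancel in the value. Our tagged polynomials are defined independently of $y$. The algorithms store only their images.

A polynomial in $u$ alone gets tag $0$ and has drift $0$. Addition, scalar multiplication, deleting monomials, and shifting powers of $u$ act on each part separately and do not increase drift. Multiplication is defined by

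$$(f*f')_\rho=\sum_{\tau\oplus\tau'=\rho}f_\tau f'_{\tau'}.$$

Then $\operatorname{val}(f*f')=\operatorname{val}f\cdot\operatorname{val}f'$. By (1), if both factors have drift $d$, the product has drift $d+1$.

Every construction below has multiplicative depth and drift $O(\log nt)$, with constants independent of $h$. We choose $c_0$ so that all drifts are at most $D$. A multiplication at most doubles the largest tag, so all tags are at most $(nt)^{O(1)}$. There are therefore $O(\log nt)$ levels and $\tilde O(k)$ tags.

Since $D\eta\le1/(2k)$, an $x$-exponent $s$ in a part with tag $\tau$ always satisfies

$$\Big(1-\frac1{2k}\Big)s\le\tau\le s\le\Big(1+\frac1k\Big)\tau.\tag{2}$$

**Lemma 5 (multiplication).** Let $0\le i\le r$. Suppose all parts of $f$ and $f'$ lie in $\mathbb F[x^{2^i},u]$ and have $u$-degree at most $2^{i+1}$. Then the image of $f*f'$ at $y$ can be computed from the images of $f$ and $f'$ in $\tilde O(k^2)$ time and space.

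*Proof.* Put $X=x^{2^i}$. A reduced part has $X$-degree below $k/2^i$, so it has $O(k)$ coefficients.

Fix a level $\ell$ and put $\delta=\delta_{\ell+1}$. The pairs of tags with larger level $\ell$ form two Cartesian products: levels $(=\ell,\le\ell)$ and levels $(<\ell,=\ell)$. For each of these, form

$$\sum_\tau f_\tau z^{\lfloor\tau/\delta\rfloor}\qquad\text{and}\qquad\sum_{\tau'}f'_{\tau'}z^{\lfloor\tau'/\delta\rfloor}$$

from the reduced parts. Their $z$-degrees are below $2^h$, so these polynomials in $X,u,z$ have $O(k2^h)$ coefficients. Multiply them by Kronecker substitution and fast polynomial multiplication, and reduce modulo $X^{k/2^i}-y$. Add the coefficient of $z^j$ to the part with tag $j\delta$. Repeat for each level. ∎

The next lemma recovers an exact coefficient from about $t/k^2$ images. Its parameter $m$ equals $1$ except in Section 5.

**Lemma 6 (reading a coefficient).** Let $f$ be a tagged polynomial in $x$ alone, with drift $D$. Let $m\ge1$ be an integer such that every exponent in $f$ congruent to $t$ modulo $k$ is congruent to $t$ modulo $km$. Put

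$$\Delta=\lfloor t/(k^2m)\rfloor,\qquad M=2\Delta+1,$$

and suppose $\gamma^m$ has order at least $M$. Then $[x^t]\operatorname{val}f$ can be computed from the images at $1,\gamma,\dots,\gamma^{M-1}$. The images are read one at a time, in $\tilde O(k^2)$ time each, and only $O(1)$ words are kept between them.

*Proof.* Let $R=\sum_sR_sx^s$ be the sum of the parts with $(1-\frac1{2k})t\le\tau\le t$. By (2), these parts contain every occurrence of $x^t$, so $R_t=[x^t]\operatorname{val}f$. Also by (2), every exponent of $R$ is within $t/k$ of $t$.

Write $t=t_1k+t_0$ with $0\le t_0<k$. The coefficient of $x^{t_0}$ in $R\bmod(x^k-y)$ is

$$\sum_{|j|\le\Delta}R_{t+jkm}\,y^{t_1+jm}.$$

Multiplying by $y^{m\Delta-t_1}$ gives $\varphi(y^m)$, where $\varphi(Y)=\sum_{j<M}\varphi_jY^j$ is a fixed polynomial with $\varphi_\Delta=R_t$.

Put $\beta=\gamma^{-m}$, so that the $i$-th image gives $\varphi(\beta^{-i})$. Define

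$$\Pi(Y)=\prod_{j=0}^{M-1}(1-\beta^jY)=\sum_i\pi_iY^i,\qquad
\Lambda(Y)=\frac{\Pi(Y)}{1-\beta^\Delta Y}=\sum_{i<M}\lambda_iY^i.$$

For $0\le j<M$, we have $\Lambda(\beta^{-j})\ne0$ exactly when $j=\Delta$. Therefore

$$\sum_{i<M}\lambda_i\varphi(\beta^{-i})=\sum_{j<M}\varphi_j\Lambda(\beta^{-j})=R_t\sum_{i<M}\lambda_i\beta^{-i\Delta},$$

and the last sum is nonzero. We accumulate the first and last sums and divide.

The weights can be generated one at a time. The identity $(1-Y)\Pi(\beta Y)=(1-\beta^MY)\Pi(Y)$ and the definition of $\Lambda$ give $\pi_0=\lambda_0=1$ and, for $1\le i<M$,

$$\pi_i=\pi_{i-1}\frac{\beta^{i-1}-\beta^M}{\beta^i-1},\qquad\lambda_i=\pi_i+\beta^\Delta\lambda_{i-1}.\qquad∎$$

## 3. Exponentiating the logarithm

We first check that the Kinoshita–Li algorithm [9], which builds on the Graeffe iteration of Bostan and Mori, runs on tagged polynomials.

**Lemma 7 (composition).** Let $f$ be a tagged polynomial in $x$ alone, with value $B$ and drift $d$. Let $E(v)=\sum_{j<k}e_jv^j$. There is a tagged polynomial with value $E(B)$ and drift $d+3r$ whose image at any $y$ can be computed from that of $f$ in $\tilde O(k^2)$ time and space. If an integer $g$ divides all exponents in the parts of $f$, the same holds for the result.

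*Proof.* We first describe the computation on values.

Put $Q_0=1-uB$. For $i<r$, let $\overline{Q_i}$ be obtained from $Q_i$ by substituting $-x^{2^i}$ for $x^{2^i}$, and put $Q_{i+1}=Q_i\overline{Q_i}$. By induction, $Q_i$ lies in $\mathbb F[x^{2^i},u]$, has $u$-degree at most $2^i$, and equals $1$ modulo $u$.

Let $E^*=\sum_je_ju^{k-1-j}$, and expand $T_i=E^*/Q_i$ as a power series in $u$. Define

$$V_i=\sum_{j<2^i}u^j\,[u^{k-2^i+j}]T_i.$$

Then $V_0=[u^{k-1}]\,E^*/(1-uB)=E(B)$. With $U=1-Q_r$, which is divisible by $u$, we have

$$V_r=E^*\prod_{j=0}^{r-1}\big(1+U^{2^j}\big)\bmod u^k.\tag{3}$$

Since $T_i=T_{i+1}\overline{Q_i}$ and $\overline{Q_i}$ has $u$-degree at most $2^i$,

$$[u^j]V_i=[u^{2^i+j}]\big(V_{i+1}\overline{Q_i}\big)\qquad(0\le j<2^i).\tag{4}$$

Now perform these steps on tagged polynomials. Compute $Q_1,\dots,Q_r$. Compute $V_r$ by (3), using repeated squaring and truncating modulo $u^k$ after each product. Then compute $V_{r-1},\dots,V_0$ by (4).

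The sign change acts on each part and preserves drift. It fixes $x^k$ because $i<r$, so it can be applied to images. Since $\oplus$ is commutative, each part of $Q_i*\overline{Q_i}$ is invariant under the sign change. Each part therefore lies in $\mathbb F[x^{2^{i+1}},u]$.

It follows that Lemma 5 applies with index $i$ to $Q_i*\overline{Q_i}$ and to (4), and with index $r$ to the products in (3). There are $O(r)$ multiplications, of total depth at most $3r$. Every step preserves divisibility of the $x$-exponents by $g$. ∎

For a multiset $G$, write $A_G=\prod_{a\in G}(1+x^a)$.

**Lemma 8 (truncated product).** Let $G$ be a multiset of integers in $[w,2w)$, let $1\le J\le k$ be an integer, and put $\theta=Jw$. There is a tagged polynomial $C$ with drift $3r+1$ such that:

1. $\operatorname{val}C\equiv A_G\pmod{x^\theta}$;
2. all its tags are less than $\theta$;
3. all its exponents are less than $2\theta$ and divisible by $\gcd G$.

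Each image of $C$ can be computed in $\tilde O(k^2+|G|J)$ time and $\tilde O(k^2)$ space.

*Proof.* Following Jin and Wu, take

$$B=\sum_{a\in G}\sum_{1\le j<J}\frac{(-1)^{j-1}}j\,x^{ja},\qquad E(v)=\sum_{0\le j<J}\frac{v^j}{j!}.$$

Over $\mathbb Q$, we have $B\equiv\log A_G$ and $B^J\equiv0$ modulo $x^\theta$. Hence $E(B)\equiv A_G\pmod{x^\theta}$. Since $J\le p$, no denominator is divisible by $p$, and the congruence also holds over $\mathbb F$.

Give the term $x^{ja}$ the tag $\langle ja\rangle$. This represents $B$ with drift $1$. We build its image term by term, using $x^s\equiv y^{\lfloor s/k\rfloor}x^{s\bmod k}$.

Apply Lemma 7 and delete all parts with tag at least $\theta$. Only exponents at least $\theta$ are affected, so property 1 holds. The remaining exponents are below $2\theta$ by (2), and their divisibility follows from Lemma 7. ∎

The deletion can leave spurious terms just above $\theta$, which would have cancelled against deleted terms. They matter when $\theta\le t$. For a small group of items we can remove them exactly, because one tag suits all of them.

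**Lemma 9 (exact product).** For any multiset $G$ of at most $n$ integers in $[1,t]$, there is a tagged polynomial with value exactly $A_G$ and drift $O(\log nt)$. Each image can be computed in $\tilde O(k^2+|G|k)$ time and $\tilde O(k^2)$ space.

*Proof.* First suppose $|G|\le k/2$ and all items lie in $[w,2w)$, where $w$ is a power of two. Apply Lemma 8 with $J=k$. Then $\theta=kw$ is a tag and $\deg A_G<\theta$. Put

$$Z=A_G-\operatorname{val}C.$$

Every exponent $s$ of $Z$ is at least $\theta$. It does not occur in $A_G$, so it occurs in some part $C_\tau$. With $d=3r+1$, this gives

$$(1-d\eta)s\le\tau<\theta\le s.$$

We may therefore add $Z$ as a new part with tag $\theta$. The drift is unchanged, and the value becomes $A_G$.

To obtain $Z\bmod(x^k-y)$, multiply the binomials of $A_G$ directly modulo $x^k-y$ and subtract the reduced parts of $C$. There are at most $k/2$ binomials, so this takes $\tilde O(k^2)$ time.

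For general $G$, scan the items once for each power of two $w\le t$. Split those in $[w,2w)$ into groups of size at most $k/2$, giving $O(|G|/k+\log t)$ groups in all. Multiply their tagged polynomials along a binary tree of logarithmic depth. Processing this tree from left to right keeps only $O(\log nt)$ images in memory. ∎

## 4. Counting: proofs of Theorems 4 and 1

We use the result of Jin and Wu [8] in the following form: for a prime $p>t$ of $O(\log nt)$ bits, all coefficients of $A\bmod(p,x^{t+1})$ can be computed deterministically in $\tilde O(t)$ time and space, once the multiplicities of the items have been tabulated.

**Proof of Theorem 4.** Let $k$ be the least power of two that is at least $\max\{2,\sqrt S\}$. Then $k\le2\sqrt t\le p$. Apply Lemma 9 to all items and then Lemma 6 with $m=1$. This is allowed because $M\le t/2+1\le t$. The space is $\tilde O(k^2)=\tilde O(S)$. Since $k^2=O(t)$ and $k=O(n)$, the time is

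$$\tilde O\big((1+t/k^2)(k^2+nk)\big)=\tilde O(nt/\sqrt S).$$

Let $p_1,\dots,p_{3n}$ be the first $3n$ primes greater than $t$. By Chebyshev's bounds, they are all $\tilde O(n+t)$. Using deterministic polynomial-time primality testing, they can be generated in order in $\tilde O(n+t)$ time and $\tilde O(1)$ space.

For any one of them, a primitive root can be found within the same bounds: factor $p-1$ by trial division and test $2,3,\dots$ in turn. This cost is absorbed because $nt/\sqrt S\ge\max\{n,t\}$.

If $0<N\le2^n$, fewer than $n$ of these odd primes divide $N$. Testing a random one gives error at most $1/3$. Testing the first $n$ gives a deterministic algorithm. ∎

**Proof of Theorem 1.** Compute $N$ modulo $p_1,\dots,p_n$. If $n^2\le t$, use Theorem 4 with $S=n^2$. Otherwise use Jin and Wu's algorithm, whose space is then $\tilde O(t)\le\tilde O(n^2)$. Each prime costs $\tilde O(t)$ time. The product of the primes exceeds $2^n$, so fast Chinese remaindering recovers $N$ in $\tilde O(n)$ further time and space. ∎

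## 5. Finding a solution: proof of Theorem 2

**The field.** We use the following form of Linnik's theorem [6, Corollary 18.8]. There is an absolute constant $L\ge4$ such that, for all sufficiently large $q$ and all $X\ge q^L$, there are $\Omega\big(X/(q^{3/2}\log X)\big)$ primes $p\le X$ with $p\equiv1\pmod q$.

Take a sufficiently large power of two $q=\Theta(n+t)$ with $q>2t$, and put $X=q^L$. Rejection sampling among the integers congruent to $1$ modulo $q$ finds a uniformly random such prime in $\tilde O(\sqrt q)$ expected time. If $N>0$, then $N$ has at most $n$ prime factors, so $p\nmid N$ with probability at least $0.9$.

Raising a random quadratic nonresidue to the power $(p-1)/q$ gives an element $\gamma$ of order $q$. We abort either sampling step if it exceeds a large constant times its expected cost. The same $p$ and $\gamma$ are used throughout.

**The recursion.** Suppose the current instance has a nonzero count modulo $p$. Split its items into two halves, with generating functions $F=\sum F_sx^s$ and $F'=\sum F'_sx^s$ over $\mathbb F$. We will find $s\in[0,t]$ with

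$$F_sF'_{t-s}\ne0\tag{5}$$

in $\tilde O(n+t)$ time and $\tilde O(n^2)$ space. Here $n,t$ are the parameters of the current instance, while logarithmic factors refer to the original one.

We then recurse on the two halves with targets $s$ and $t-s$, discarding items larger than their target. Both counts are nonzero modulo $p$. Instances with at most one item or with target at most one are immediate. The targets at each depth sum to at most the original $t$, so the theorem follows.

**Finding the split.** If $n^2>t$, compute $F$ and $F'$ up to degree $t$ by Jin and Wu's algorithm and search for $s$ directly.

Otherwise let $k$ be the least power of two that is at least $n$. Lemma 9 gives tagged polynomials $f,f'$ with values $F,F'$, whose images cost $\tilde O(k^2)$ each. For a power of two $K$, put

$$H(K,c)=\sum_{\substack{0\le s\le t\\ s\equiv c\ (\mathrm{mod}\ K)}}F_sF'_{t-s}.$$

We know that $H(1,0)\ne0$ and $H(K,c)=H(2K,c)+H(2K,c+K)$. We can therefore keep doubling $K$ while maintaining a residue $c$ with $H(K,c)\ne0$. We stop when $K$ first exceeds $t/k$.

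To evaluate $H(K,c)$, let $f^{(c)}$ keep only the exponents congruent to $c$ modulo $K$ in every part of $f$. Then

$$H(K,c)=[x^t]\operatorname{val}\big(f^{(c)}*f'^{(t-c)}\big).$$

If $K\le k$, then $K$ divides $k$, and the restriction can be applied directly to images. Lemma 6 with $m=1$ then gives $H(K,c)$ in $\tilde O(t)$ time.

If $K>k$, put $m=K/k\le2t/k^2$ and write $c=c_1k+c_2$ with $0\le c_2<k$. Let $\psi_\tau(y)$ be the coefficient of $x^{c_2}$ in $f_\tau\bmod(x^k-y)$. Orthogonality of the $m$-th roots of unity gives

$$f^{(c)}_\tau\bmod(x^k-y)=\frac{x^{c_2}}m\sum_{\zeta^m=1}\zeta^{-c_1}\psi_\tau(\zeta y).$$

One image of $f^{(c)}$ can thus be accumulated from $m$ images of $f$, and likewise for $f'$. All exponents of the product are congruent to $t$ modulo $km$. Also, $\gamma^m$ has order $q/m\ge M$. Lemma 6 therefore applies with this $m$. It requires $mM\le2t/k^2+m=O(t/k^2)$ images of each of $f$ and $f'$. The time is again $\tilde O(t)$ and the space is $\tilde O(k^2)$.

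Finally, suppose $K>t/k$. By (2), a part with tag $\tau\le t$ has its exponents in $[\tau,\tau+t/k]$. This interval contains at most one integer congruent to $c$ modulo $K$. The image of $f^{(c)}$ at $y=1$ therefore determines each such part completely. Summing these parts gives $F_s$ for all $s\le t$ with $s\equiv c\pmod K$.

Do the same for $f'^{(t-c)}$. Since $H(K,c)\ne0$, one of the $O(k)$ candidates for $s$ satisfies (5). ∎

## 6. Sublinear space: proof of Theorem 3

If $n\le t^{1/3}$, use Theorem 4 with $S=n^2$. If $n\ge t$, or if $t$ is bounded by a constant, use Jin and Wu's algorithm. In the remaining case put $S=\sqrt{nt}$, so that $n\le S\le t$. Let $k$ be the least power of two that is at least $2\sqrt S$. Choose $p$ at random from $p_1,\dots,p_{3n}$, with a primitive root, as in Section 4.

We will build a tagged polynomial whose images cost $\tilde O(k^2)$ each and whose coefficient of $x^t$ detects a solution. Lemma 6 then gives time $\tilde O(t)$ and space $\tilde O(S)$.

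We use the following result of Bringmann and Wellnitz [4, Theorems 4.1 and 4.2, specialized to sets], which extends work of Galil and Margalit. Write $\Sigma(Y)$ for the sum of a set $Y$.

> **Fact.** There is a constant $c\ge1$ with the following property. Given a set $G$ of positive integers with $|G|^2\ge c\log(2|G|)\max G$, one can compute in $\tilde O(|G|)$ time an integer $g\ge1$ such that $Y=\{a/g:a\in G,\ g\mid a\}$ has at least $3|G|/4$ elements. Moreover, every integer in $[\lambda,\Sigma(Y)-\lambda]$ is a subset sum of $Y$, where $\lambda=c\max(Y)\Sigma(Y)/|Y|^2$.

### Splitting the input into pieces

We first apply Lawler's reduction (see [3, §2]). While a value $a$ occurs at least three times, replace two copies by $2a$, discarding the new item if it exceeds $t$. This preserves the subset sums up to $t$ and takes $\tilde O(n)$ time and space with a balanced search tree.

Now partition the items into $O(\log t)$ sets $G\subseteq[w,2w)$, where $w\le t$ is a power of two.

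If $w\ge S$, apply Lemma 8 with $J=\lfloor t/w\rfloor+1$. Since $t\le n^3$,

$$J\le2\sqrt{t/n}\le2\sqrt S\le k,\qquad |G|J\le2S.$$

This represents $A_G$ correctly through degree $t$, at cost $\tilde O(k^2)$ per image. Call $G$ an *ordinary piece*.

If $w<S$, repeat the following while $|G|>100ck\log(2n)$. The Fact applies, because $\max G<2S\le k^2$. Remove the set $G'=gY$ from $G$ and call it a *dense piece*. After $O(\log n)$ rounds, $\tilde O(k)$ items remain. They form another ordinary piece, which Lemma 9 represents at cost $\tilde O(k^2)$ per image.

There are $O(\log^2t)$ pieces in all, and they do not depend on $p$.

### Representing a dense piece

For a dense piece $G'$, put

$$\sigma=\Sigma(G'),\qquad J=\lceil4cw/|G'|\rceil,\qquad\theta=Jw.$$

We have $75ck\le|G'|\le w\le k^2/4$. It follows that

$$|G'|J\le8cw=O(k^2),\qquad J\le k,\qquad4\theta\le w|G'|\le\sigma.$$

Also $g\lambda\le4cw^2/|G'|\le\theta$. By the Fact, every multiple of $g$ in $[\theta,\sigma-\theta]$ is a subset sum of $G'$. We use three tagged polynomials.

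**Low.** This is $C$ from Lemma 8, applied to $G'$ and $J$. Its drift is $d=3r+1$.

**Middle.** This is the sum of $x^s$ over the multiples $s$ of $g$ in $[\theta,\sigma-\theta]$, where $x^s$ has tag $\langle s\rangle$. Each of its $\tilde O(k)$ parts is a geometric series, which can be reduced modulo $x^k-y$ by repeated doubling in $\tilde O(k)$ time.

**High.** Replace each part $C_\tau(x)$ by $x^\sigma C_\tau(1/x)$ and give it the tag $\langle\sigma-\tau^+\rangle$, where $\tau^+=\lfloor\tau/(1-d\eta)\rfloor$. Add parts that receive the same tag. Every exponent $s$ of $C_\tau$ satisfies $s<2\theta\le\sigma/2$, so

$$0\le\tau^+-s\le2d\eta\tau\le2d\eta(\sigma-s).$$

The drift is therefore $2d+1$. The image at $y$ is obtained from the image of $C$ at $1/y$ by substituting $1/x$ for $x$ and multiplying by $x^\sigma$.

All three polynomials have images costing $\tilde O(k^2)$.

Call a subset sum of $G'$ *low* if it is below $\theta$, *high* if it exceeds $\sigma-\theta$, and *middle* otherwise. Below $\theta$, the coefficients of the value of Low are the true subset counts modulo $p$. Its other exponents are multiples of $g$ in $[\theta,2\theta)$, so they are middle subset sums. Taking complements gives the symmetric statements for High.

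### Combining the pieces

Number the dense pieces $1,\dots,b$. Let $P(x)$ be the product of the values of the ordinary pieces. Writing Low, Middle and High for their values, consider

$$\Phi(\alpha)=[x^t]\,P(x)\prod_{i=1}^b\big(\alpha_{i,1}\mathrm{Low}_i+\alpha_{i,2}\mathrm{Middle}_i+\alpha_{i,3}\mathrm{High}_i\big).$$

Choose the $\alpha_{i,j}\in\mathbb F$ independently and uniformly. Multiply the tagged polynomials along a balanced tree and compute $\Phi(\alpha)$ by Lemma 6. Accept if it is nonzero. This meets the claimed time and space bounds.

In the value of each factor, every exponent up to $t$ with a nonzero coefficient is a subset sum of the corresponding piece. So $\Phi=0$ if there is no solution.

Suppose there is a solution. Choose one that has a middle sum in as many dense pieces as possible. Let $j_i\in\{1,2,3\}$ record whether its sum in piece $i$ is low, middle or high. Consider the coefficient of $\prod_i\alpha_{i,j_i}$ in $\Phi$.

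No nonzero contribution to this coefficient uses a middle exponent from a Low or High factor. Such a contribution would give a solution with more middle sums. The coefficient is therefore the residue modulo $p$ of an integer $N'$, defined as follows: $N'$ counts the solutions with pattern $(j_i)$, where in each middle piece we identify subsets having the same sum.

We have $1\le N'\le2^n$, and $N'$ does not depend on $p$. With probability at least $2/3$, $p$ does not divide $N'$. In that case $\Phi$ is a nonzero polynomial of degree $b$. By the Schwartz–Zippel lemma, it vanishes at the random point with probability at most $b/p=O(\log^2t/t)$. This proves Theorem 3. ∎
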